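\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\card}{\operatorname{Card}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMP}{\mathcal{MP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QQ}{\mathbb{Q}}

\title{On short synchronizing pairs of finite codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the length of synchronizing pairs and of incompletable words of a finite code as a function of the maximal length $n$ of its words.
  Carpi and D'Alessandro derived a quadratic bound for the synchronizing pairs of complete codes from a conjecture of Restivo, which has since been refuted.
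  We prove a quadratic bound unconditionally: every finite complete synchronizing code has a synchronizing pair of length at most $3n(n-1)$.
  Such a bound was known only for prefix codes, for which we lower Chadha's $(n-1)(4n-5)$ to $3(n-1)^2$.
  We also show that every finite incomplete code has an incompletable word of length at most $3n^2-n-1$ and, if it is synchronizing, a synchronizing pair of length polynomial in $n$.
\end{abstract}

\section{Introduction}
Two basic questions about a variable length code are whether every word can occur inside a coded message, and whether a decoder that has lost its position can recover it \cite{BPR}.
They lead to the notions of completeness and synchronization.

A set $X$ of words over an alphabet $A$ is {\em complete} when each word of $A^*$ occurs as a factor in $X^*$.
A word that does not occur is {\em incompletable}.
A pair $(u,v)$ of words of $X^*$ is {\em synchronizing} when $ruvs\in X^*$ forces $ru,vs\in X^*$, and its length is $|uv|$.
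We measure these lengths against the {\em size} $\ell(X)$ of $X$, the length of its longest word.
Bounds that are polynomial in the number of states of an unambiguous automaton accepting $X^*$ can be found in \cite{Carpi,KM,KR,Ryz}, but that number may be exponential in $\ell(X)$.

We use the parameters of Carpi and D'Alessandro \cite{CD}.
Given a class $\cL$ of finite languages, consider its members of size at most $n$ over $d$ letters.
Then $R_\cL(n,d)$ is the largest length of a shortest incompletable word among the incomplete ones, and $C_\cL(n,d)$ is the largest length of a shortest synchronizing pair among the synchronizing ones.
The suprema over $d$ are written $R_\cL(n)$ and $C_\cL(n)$.
The classes of finite languages, finite codes, finite complete codes and finite complete prefix codes are denoted by $\cF$, $\cC$, $\cM$ and $\cMP$.

The main theorem of \cite{CD} is the inequality
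\begin{equation}
  \label{eq:CD}
  C_\cM(n,d)\leq 2R_\cF(n,d+1)+2n-2.
\end{equation}
It would give $C_\cM(n)=O(n^2)$ under the conjecture $R_\cF(n)=O(n^2)$, which goes back to Restivo \cite{Restivo}.
However, Mika and Szyku\l a \cite{MS} showed that $R_\cF(n,2)$, and with it the right-hand side of (\ref{eq:CD}), grows exponentially.
Two quadratic bounds have recently been obtained by other means.
Chandelkar and Chadha \cite{CC} proved $R_\cC(n)\leq 4n^2-3n$.
This cannot be inserted in (\ref{eq:CD}), whose proof uses an auxiliary set that need not be a code.
Chadha \cite{Chadha} proved that the decoder of a complete synchronizing {\em prefix} code of size $n\geq2$ has a reset word of length at most $(n-1)(4n-5)$, and that $2(n-1)^2-1$ letters may be needed.
For arbitrary complete codes we know of no earlier bound polynomial in $n$.

Our main result is that, for all $n\geq 2$,
\[
  C_\cM(n)\leq 3n(n-1).
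\]
Thus the conclusion sought in \cite{CD} holds although Restivo's conjecture fails, and $C_\cM(n)=\Theta(n^2)$.
For prefix codes we obtain
\[
  C_\cMP(n)\leq 3(n-1)^2,
\]
which is smaller than the bound of \cite{Chadha} for every $n\geq3$.

The proof follows the extension method for one-cluster automata \cite{BBP,Steinberg}, as does that of \cite{Chadha}, with two changes.
First, since no deterministic decoder is available, we build the two words of the pair separately.
Unique factorization shows that the two constructions together take at most $n-1$ steps.
Second, the usual extension step finds a word that changes a certain count, and then spends up to $n-1$ further letters to turn the change into an increase.
We avoid this cost by averaging with a Bernoulli distribution that concentrates on one letter.
This is a counterpart, for the parameter $\ell(X)$, of arguments of Dubuc \cite{Dubuc} and Zhu \cite{Zhu} on the \v Cern\'y conjecture.

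The same tools apply to incomplete codes, for which we prove
\[
  R_\cC(n)\leq 3n^2-n-1,\qquad C_\cC(n)=O(n^6).
\]
The first bound improves that of \cite{CC} for every $n\geq2$.
The second, which relies on a theorem of Ryzhikov \cite{Ryz}, shows that a polynomial bound does not require completeness.

Section \ref{sec:prel} collects the facts on codes, automata and series that we need.
The main result and its refinement for prefix codes are proved in Section \ref{sec:main}.
Section \ref{sec:inc} treats incomplete codes, and Section \ref{sec:concl} lists some open questions.

\section{Preliminaries}
\label{sec:prel}
Our general reference is \cite{BPR}.
Throughout the paper, $A$ is a finite alphabet, $\epsilon$ is the empty word, and $X\subseteq A^+$ is a finite non-empty code with $\ell(X)\leq n$, where $n\geq2$.

\subsection{Complete and synchronizing codes}
Since $X$ is a code, each word of $X^*$ has exactly one factorization into words of $X$.
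We call {\em cuts} the positions between consecutive factors, together with the two ends of the word.
If $y,y'\in X^*$, then $yy'$ has a cut after $y$.
The factor lying between any two cuts belongs to $X^*$.

A {\em positive Bernoulli distribution} is a multiplicative map $\pi:A^*\to(0,1]$ with $\sum_{b\in A}\pi(b)=1$.
We write $\pi(X)=\sum_{x\in X}\pi(x)$.
The following result is classical \cite[Chapter 2]{BPR}.

\begin{theorem}
  \label{thm:kraft}
  For a finite code $X$ and a positive Bernoulli distribution $\pi$, one has $\pi(X)\leq1$, with equality if and only if $X$ is complete.
\end{theorem}

\begin{definition}
  A word $u$ is {\em strongly left completable} if every word of $A^*u$ is a suffix of a word of $X^*$.
  A word $v$ is {\em strongly right completable} if every word of $vA^*$ is a prefix of a word of $X^*$.
\end{definition}

The next lemma separates the two sides of a synchronizing pair.
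It expresses in terms of words the familiar role of maximal rows and columns in unambiguous automata (cf.\ \cite{Carpi,KR}).

\begin{lemma}
  \label{lm:pair}
  Suppose that $X$ is synchronizing.
  If $u\in X^*$ is strongly left completable and $v\in X^*$ is strongly right completable, then $(u,v)$ is a synchronizing pair.
\end{lemma}

\begin{proof}
  Let $(x,y)$ be a synchronizing pair and let $ruvs\in X^*$.
  There are words $r',s'$ with $r'xyru\in X^*$ and $vsxys'\in X^*$.
  Hence $yru,vsx\in X^*$.
  The word
  \[
    y\cdot ruvs\cdot x=yru\cdot vsx
  \]
  therefore has cuts after $y$, after $yru$ and after $yruvs$.
  Thus $ru,vs\in X^*$.
\end{proof}

\subsection{The flower automaton}
The {\em flower automaton} of $X$ has a distinguished state $1$ and, for each $x\in X$, a cycle from $1$ to $1$ labelled $x$, called a {\em petal}.
Distinct petals share only the state $1$.
Let $\varphi(w)$ be the matrix whose $(p,q)$ entry counts the paths from $p$ to $q$ labelled $w$.
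The map $\varphi$ is a morphism.
As the automaton is strongly connected and $X$ is a code, all entries of $\varphi(w)$ are $0$ or $1$.
One has $\varphi(w)_{11}=1$ exactly when $w\in X^*$, and $\varphi(w)=0$ exactly when $w$ is incompletable.
We denote by $e$ the unit row vector of the state $1$.

Every path of length at least $n-1$ visits the state $1$, possibly at one of its ends.
A path of length $n$ that starts or ends at $1$ contains a whole petal.
Hence so does every path of length $2n-1$.

\begin{lemma}
  \label{lm:powers}
  Let $a\in A$.
  If $X$ contains no power of $a$, then $a^{2n-1}$ is incompletable.
  Otherwise $X$ contains exactly one power $a^m$, and
  \[
    \varphi(a^{2n-1})=\varphi(a^{2n-1-m}),\quad
    e\varphi(a^n)=e\varphi(a^{n-m}),\quad
    \varphi(a^n)e^T=\varphi(a^{n-m})e^T.
  \]
\end{lemma}

\begin{proof}
  A path labelled $a^{2n-1}$ contains a petal, which gives the first assertion.
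  Two distinct powers of $a$ commute, so they cannot both belong to a code.
  In each of the three equalities, a path counted on the left contains the petal $a^m$, which can be deleted.
  A path counted on the right visits $1$, where that petal can be inserted.
  So the two sides have the same non-zero entries.
\end{proof}

\subsection{Formal series}
We work with formal series over $\QQ$ in the non-commuting variables $A$, and identify a finite set of words with the sum of its elements.
The {\em order} $\ord F$ of a series $F\neq0$ is the least length of a word with non-zero coefficient.
The {\em degree} of a polynomial is the largest such length, and $\deg0=-\infty$.
A series with non-zero constant term is invertible, and multiplication by it preserves orders.
For a word $y$, let $y^{-1}F$ be the series in which the coefficient of $z$ is the coefficient of $yz$ in $F$.
If $b$ is a letter and $P$ has constant term $0$, then $b^{-1}(PF)=(b^{-1}P)F$.

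\section{The main result}
\label{sec:main}
The {\em decoder} of a complete prefix code is the deterministic automaton on the proper prefixes of its words that returns to $\epsilon$ whenever a code-word is completed.
A {\em reset word} takes all its states to a single state.
The strongest earlier result on our problem is the following.

\begin{theorem}[Chadha \cite{Chadha}]
  \label{thm:chadha}
  The decoder of a finite complete synchronizing prefix code of size $n\geq2$ has a reset word of length at most $(n-1)(4n-5)$.
  For the code $\{a^{n-1}\}\cup(A^n\setminus a^{n-1}A)$ over $A=\{a,b\}$, the shortest reset words have length $2(n-1)^2-1$.
\end{theorem}

We remove the prefix hypothesis and lower the leading constant.
Recall from Lemma \ref{lm:powers} that a finite complete code contains a power of every letter.

\begin{proposition}
  \label{main}
  Let $X$ be a finite complete synchronizing code with $\ell(X)\leq n$, and let $a^m\in X$, with $a\in A$.
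  Then $X$ has a synchronizing pair $(u,v)$ such that
  \[
    |uv|\leq(m-1)(4n-m-2)+2n-2.
  \]
  In particular, for all $n\geq2$,
  \[
    C_\cM(n)\leq3n(n-1).
  \]
\end{proposition}

The second assertion follows from the first, because $m\leq n$ and
\begin{equation}
  \label{eq:max}
  (m-1)(4n-m-2)+2n-2=3n(n-1)-(n-m)(3n-m-1).
\end{equation}
The bound depends neither on the alphabet nor on the number of code-words, and it is linear in $n$ when $m$ is bounded.

Its order of growth is optimal.
Indeed, let $(u,v)$ be a synchronizing pair of a complete prefix code $X$.
Every word $ruv$ is a prefix of a word of $X^*$, so $A^*u\subseteq X^*$ and $u$ is a reset word of the decoder.
With Theorem \ref{thm:chadha}, this gives
\[
  2(n-1)^2-1\leq C_\cMP(n,2)\leq C_\cM(n)\leq3n(n-1).
\]

\subsection{Proof of Proposition \ref{main}}
Fix $a^m\in X$ and set
\[
  k=2n-1-m,\qquad I=\{n-m,\ldots,n-1\},\qquad \alpha=\sum_{i\in I}e\varphi(a^i).
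\]
Define the {\em weight} of a word $w$ by
\[
  \lambda(w)=\alpha\varphi(w)e^T=\card\{i\in I\mid a^iw\in X^*\}.
\]
Lemma \ref{lm:powers} gives $\alpha\varphi(a)=\alpha$, so that $\lambda(aw)=\lambda(w)$.
Since $I$ contains exactly one multiple of $m$, every power of $a$ has weight $1$, and every word of $X^*$ has positive weight.
The proposition reduces to the following one-sided statement, which does not assume synchronization.

\begin{lemma}
  \label{lm:main}
  If $X$ is complete, there is a strongly left completable word $u\in X^*$ such that
  \[
    |u|\leq(\lambda(u)-1)(4n-m-2)+n-1.
  \]
\end{lemma}

Let us first deduce Proposition \ref{main}.
Take $u$ as in Lemma \ref{lm:main}.
Applied to the reversal of $X$, the lemma also provides a strongly right completable word $v\in X^*$.
By Lemma \ref{lm:pair}, the pair $(u,v)$ is synchronizing.
In terms of the non-empty sets
\[
  I_1=\{i\in I\mid a^iu\in X^*\},\qquad I_2=\{j\in I\mid va^j\in X^*\},
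\]
its length satisfies
\begin{equation}
  \label{eq:uv}
  |uv|\leq(\card I_1+\card I_2-2)(4n-m-2)+2n-2.
\end{equation}

We claim that the sums $i+j$, with $(i,j)\in I_1\times I_2$, are distinct modulo $m$.
The argument is the classical one linking codes with factorizations of cyclic groups \cite[Chapter 12]{BPR}.
Suppose that $i'+j'=i+j+cm$ with $c\geq0$.
Then the word
\[
  va^j\cdot a^{cm}\cdot a^iu=va^{j'}\cdot a^{i'}u
\]
has cuts after $va^j$ and after $va^{j'}$.
Hence $a^{|j-j'|}\in X^*$, so $m$ divides $j-j'$.
This forces $j=j'$, and then $i=i'$.

The claim gives $\card I_1\cdot\card I_2\leq m$, and therefore
\[
  \card I_1+\card I_2-2\leq\card I_1\cdot\card I_2-1\leq m-1.
\]
Substituting in (\ref{eq:uv}), we obtain Proposition \ref{main}.

\medskip

It remains to prove Lemma \ref{lm:main}.
We shall show that if the weight of a suitable word can be changed by adding letters on its left, then it can be {\em increased} by adding $2n-1$ letters.
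The next three lemmas hold whether or not $X$ is complete.
The first is proved by a Euclidean algorithm, in the spirit of Cohn's weak algorithm \cite{Cohn}.

\begin{lemma}
  \label{lm:euclid}
  For $i=1,2$, let $d_i\geq0$ be an integer and let $P_i,S_i$ be polynomials with $\deg P_i\leq d_i$ and $\deg S_i<d_i$.
  Suppose that $P_1$ has non-zero constant term.
  If the series
  \[
    F=S_2-P_2P_1^{-1}S_1
  \]
  is not zero, then $\ord F<d_1+d_2$.
\end{lemma}

\begin{proof}
  We use induction on $d_1+d_2$.
  If $d_1+d_2=0$, then $S_1=S_2=0$ and $F=0$.
  So let $d_1+d_2\geq1$ and $F\neq0$.

  We may assume that $P_2$ has constant term $0$.
  Indeed, otherwise $F$ has the same order as $P_2^{-1}S_2-P_1^{-1}S_1$.
  The statement is then symmetric in the two indices, and we may suppose $d_1\leq d_2$.
  For $c\in\QQ$, replacing $(P_2,S_2)$ by $(P_2-cP_1,S_2-cS_1)$ preserves both $F$ and the bounds on the degrees.
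  A suitable $c$ removes the constant term of $P_2$.

  Now $d_2\geq1$, since otherwise $P_2=S_2=0$.
  If $\ord F=0$, we are done.
  If not, let $b$ be the first letter of a shortest word occurring in $F$.
  The series
  \[
    b^{-1}F=b^{-1}S_2-(b^{-1}P_2)P_1^{-1}S_1
  \]
  has order $\ord F-1$, and the induction hypothesis applies to it with $d_2-1$ in place of $d_2$.
\end{proof}

\begin{definition}
  Let $N\geq n$.
  A function $f:A^*\to\QQ$ has {\em horizon} $N$ if it satisfies the following two conditions.
  \begin{itemize}
    \item[(H1)] If $f$ is constant on the words of length at most $N$, then $f$ is constant.
    \item[(H2)] For every positive Bernoulli distribution $\pi$, the averages $f_j=\sum_{|z|=j}\pi(z)f(z)$ satisfy
    \[
      f_N=\sum_{x\in X}\pi(x)f_{N-|x|}.
    \]
  \end{itemize}
\end{definition}

In the next lemma, (H1) is an analogue for arbitrary codes of Chadha's short detection theorem for decoders \cite{Chadha}.
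That theorem is derived from the same kind of decomposition, by means of an embedding in a division ring.
Condition (H2) is a weighted form of the petal deletion identity of \cite{CC}.

\begin{lemma}
  \label{lm:horizon}
  For every rational row vector $\xi$ and column vector $\eta$, the function $f(z)=\xi\varphi(z)\eta$ has horizon $2n-1$.
\end{lemma}

\begin{proof}
  A path that avoids the state $1$ has length at most $n-2$.
  Any other path splits uniquely into the part before its first visit to $1$, a sequence of petals, and the part after its last visit to $1$.
  The two outer parts have length at most $n-1$.
  Weighting initial states by $\xi$ and final states by $\eta$, we get
  \begin{equation}
    \label{eq:dec}
    \sum_{z\in A^*}f(z)z=T+L(1-X)^{-1}R,
  \end{equation}
  where $T,L,R$ are polynomials with $\deg T\leq n-2$ and $\deg L,\deg R\leq n-1$.

  Let $G=\sum_z(f(z)-f(\epsilon))z$.
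  As the sum of all words is $(1-A)^{-1}$,
  \[
    (1-A)G=\bigl((1-A)T-f(\epsilon)\bigr)+(1-A)L\,(1-X)^{-1}R.
  \]
  Apply Lemma \ref{lm:euclid} with $d_1=d_2=n$ and
  \[
    P_1=1-X,\quad S_1=-R,\quad P_2=(1-A)L,\quad S_2=(1-A)T-f(\epsilon).
  \]
  It shows that $G=0$ or $\ord G\leq2n-1$, which is (H1).

  Next, substitute $\pi(b)\tau$ for each letter $b$ in (\ref{eq:dec}), where $\tau$ is a single variable.
  Since $\mathbb R[[\tau]]$ is commutative, the product
  \[
    \Bigl(1-\sum_{x\in X}\pi(x)\tau^{|x|}\Bigr)\sum_{j\geq0}f_j\tau^j
  \]
  is the image of $(1-X)T+LR$, a polynomial of degree at most $2n-2$.
  So its coefficient of $\tau^{2n-1}$ vanishes, which is (H2).
\end{proof}

Condition (H1) provides a short word on which $f$ changes, but does not control the sign of the change.
We now obtain the sign with no increase in length.
The idea of grading words by their number of letters other than $a$ comes from Dubuc \cite{Dubuc} and Zhu \cite{Zhu}, whose bounds are in terms of the number of states.
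The sum (\ref{eq:annulus}) below corresponds to Zhu's sums over $m$ consecutive lengths.

\begin{lemma}
  \label{lm:sign}
  Let $f$ be a non-constant function with horizon $N$, such that $f(\epsilon)\geq0$ and
  \begin{equation}
    \label{eq:inv}
    f(az)=f(z)=f(za^m)\qquad\mbox{for all }z\in A^*.
  \end{equation}
  Then $f(z)<f(\epsilon)$ for some word $z$ of length $N$.
  If $X$ is complete, then also $f(z')>f(\epsilon)$ for some word $z'$ of length $N$.
\end{lemma}

\begin{proof}
  Put $g=f-f(\epsilon)$, and let $\|z\|$ be the number of occurrences in $z$ of letters other than $a$.
  By (H1), there are words $z$ with $|z|\leq N$ and $g(z)\neq0$.
  Among them, choose $z_0$ with $h=\|z_0\|$ minimal.
  By (\ref{eq:inv}), we have $h\geq1$, and we may assume that $z_0$ does not begin with $a$.

  For small $t>0$, let $\pi$ be the positive Bernoulli distribution with $\pi(b)=t$ for all letters $b\neq a$.
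  Write $g_j=\sum_{|z|=j}\pi(z)g(z)=f_j-f(\epsilon)$.
  By (H2) and Theorem \ref{thm:kraft},
  \begin{equation}
    \label{eq:rec}
    g_N-\sum_{x\in X}\pi(x)g_{N-|x|}=f(\epsilon)\bigl(\pi(X)-1\bigr)\leq0,
  \end{equation}
  with equality if $X$ is complete.

  Let $W_j$ be the set of words $z$ of length $j$ with $\|z\|=h$.
  As $t\to0$, the minimality of $h$ gives
  \[
    t^{-h}g_j\longrightarrow\sum_{z\in W_j}g(z)\qquad(0\leq j\leq N).
  \]
  Moreover $\pi(a^m)\to1$, while $\pi(x)\to0$ for every other $x\in X$.
  Dividing (\ref{eq:rec}) by $t^h$ and passing to the limit, we find
  \[
    \sum_{z\in W_N}g(z)-\sum_{z\in W_{N-m}}g(z)\leq0.
  \]
  Since $g(a^mz)=g(z)$, the second sum cancels the terms of the first whose words begin with $a^m$.
  Thus
  \begin{equation}
    \label{eq:annulus}
    \sum_{z\in W_N\setminus a^mA^*}g(z)\leq0,
  \end{equation}
  again with equality if $X$ is complete.

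  Finally, write $N-|z_0|=cm+i$ with $c\geq0$ and $0\leq i<m$.
  The word $a^iz_0a^{cm}$ belongs to $W_N\setminus a^mA^*$, and $g(a^iz_0a^{cm})=g(z_0)\neq0$ by (\ref{eq:inv}).
  So the sum (\ref{eq:annulus}) has a non-zero term.
  It therefore has a negative term and, when it equals $0$, also a positive one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:main}]
  Call a word $w$ {\em padded} if, for all $y\in A^*$,
  \[
    ya^mw\in X^*\iff yw\in X^*.
  \]
  By Lemma \ref{lm:powers}, the word $a^{n-m}$ and all words of $a^kA^*$ are padded.
  If $w$ is padded, the function $z\mapsto\lambda(zw)$ satisfies (\ref{eq:inv}).
  It has horizon $2n-1$ by Lemma \ref{lm:horizon}.

  Start from $w_0=a^{n-m}$, which has weight $1$.
  Suppose that a padded word $w_j$ has been constructed and that $z\mapsto\lambda(zw_j)$ is not constant.
  Lemma \ref{lm:sign} gives a word $z_j$ of length $2n-1$ with $\lambda(z_jw_j)>\lambda(w_j)$.
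  Set $w_{j+1}=a^kz_jw_j$.
  This word is padded, and
  \[
    \lambda(w_{j+1})\geq\lambda(w_j)+1,\qquad |w_{j+1}|=|w_j|+4n-m-2.
  \]
  Weights are at most $m$, so the construction stops.
  Its last word $w$ satisfies $\lambda(zw)=\lambda(w)\geq1$ for all $z\in A^*$, and
  \[
    |w|\leq n-m+(\lambda(w)-1)(4n-m-2).
  \]
  A word of positive weight is a suffix of a word of $X^*$, so $w$ is strongly left completable.
  Also $a^iw\in X^*$ for some $i$, and since $w$ is padded we can take $i<m$.
  The word $u=a^iw$ has the same weight as $w$ and has the required properties.
\end{proof}

This completes the proof of Proposition \ref{main}.

\subsection{Prefix codes}
For a prefix code, one word of the pair can be taken empty and each step can be shortened.
We use an observation of \cite{Chadha}: all proper prefixes of length $n-1$ behave alike after one more letter.

\begin{proposition}
  \label{prop:prefix}
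  For all $n\geq2$,
  \[
    C_\cMP(n)\leq3(n-1)^2.
  \]
  In particular, the decoder of a finite complete synchronizing prefix code of size $n$ has a reset word of length at most $3(n-1)^2$.
\end{proposition}

\begin{proof}
  Let $X$ be a complete synchronizing prefix code with $a^m\in X$, and let $P$ be the set of proper prefixes of its words.
  Every word $y$ is uniquely the product of a word of $X^*$ and a word $\overline y\in P$.
  Moreover, $yw\in X^*$ if and only if $\overline yw\in X^*$.

  We first show that, for every word $w$, the function $f(z)=\lambda(zw)$ has horizon $2n-2$.
  For $\theta:P\to\QQ$, put $f^\theta(z)=\sum_{i=0}^{m-1}\theta(\overline{a^iz})$.
  For $1\leq i<m$, the word $a^iz$ either lies in $P$ or has a unique prefix in $X$, which is longer than $a^i$.
  Hence $f^\theta$ has a decomposition (\ref{eq:dec}) with
  \[
    R=\sum_{p\in P}\theta(p)p,\qquad
    L=1+\sum_{i=1}^{m-1}(a^i)^{-1}X,\qquad
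    T=\sum_{i=1}^{m-1}(a^i)^{-1}R.
  \]
  Here $\deg L,\deg R\leq n-1$ and $\deg T\leq\deg R-1$.
  We have $f=f^\chi$, where $\chi(p)=1$ if $pw\in X^*$ and $\chi(p)=0$ otherwise.

  For $\theta=\chi-f(\epsilon)/m$ we get $f^\theta=f-f(\epsilon)$.
  Lemma \ref{lm:euclid}, applied to $(P_1,S_1)=(1-X,-R)$ and $(P_2,S_2)=(L,T)$ with $d_1=n$ and $d_2=n-1$, yields (H1) for $N=2n-2$.

  If $p\in P$ has length $n-1$, then $p\notin X^*$ and $pA\subseteq X$.
  So $\chi$ takes a single value $c$ on all such words.
  For $\theta=\chi-c$ we have $\deg R\leq n-2$, so that $(1-X)T+LR$ has degree at most $2n-3$.
  As in the proof of Lemma \ref{lm:horizon}, the function $f^\theta=f-mc$ satisfies (H2) for $N=2n-2$.
  Constant functions satisfy (H2) because $\pi(X)=1$, and hence so does $f$.

  Next, for every word $y$, the word $\overline{ya^{n-1}}$ is a power of $a$, and it equals $\overline{ya^{n-1+m}}$.
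  Thus all words of $a^{n-1}A^*$ are padded.
  We can therefore repeat the construction in the proof of Lemma \ref{lm:main} with $|z_j|=2n-2$ and $w_{j+1}=a^{n-1}z_jw_j$.
  It produces a strongly left completable word $w$ with
  \[
    |w|\leq n-m+3(n-1)(m-1)\leq3(n-1)^2.
  \]
  Let $(x,y)$ be a synchronizing pair.
  Since $xyw$ is a suffix of a word of $X^*$, we have $yw\in X^*$.
  As $X$ is prefix and $y\in X^*$, it follows that $w\in X^*$.
  The empty word is strongly right completable, so $(w,\epsilon)$ is a synchronizing pair by Lemma \ref{lm:pair}.
\end{proof}

\begin{example}
  The complete code
  \[
    X=\{aa,ab,bb,aab,abb\}
  \]
  is neither prefix nor suffix, so it requires the general construction.
  Here $n=3$, $m=2$, $k=3$, $I=\{1,2\}$ and $w_0=a$.
  For $f(z)=\lambda(za)$ one has $f(\epsilon)=1$ and $h=1$.
  The sum (\ref{eq:annulus}) runs over the two words $ba^4$ and $aba^3$, on which $f$ takes the values $0$ and $2$.
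  Hence $u=w_1=a^4ba^4$, of weight $2=m$.
  No step is then left for the other side, which gives $v=aa$.
  One can check directly that $(a^4ba^4,aa)$ is synchronizing, using the fact that no code-word contains $ba$.
\end{example}

\section{Incomplete codes}
\label{sec:inc}
We now drop completeness and consider the parameters $R_\cC(n)$ and $C_\cC(n)$ in turn.
For the first, we decrease the quantity called mass in \cite{CC}, using Lemma \ref{lm:sign} in place of the cyclic averaging of that paper.

\begin{proposition}
  \label{prop:R}
  For all $n\geq2$,
  \[
    R_\cC(n)\leq3n^2-n-1.
  \]
\end{proposition}

\begin{proof}
  Let $X$ be incomplete and let $a\in A$.
  By Lemma \ref{lm:powers}, we may assume that $a^m\in X$ for some $m$.
  With $k$, $I$ and $\alpha$ as in Section \ref{sec:main}, put $\beta=\sum_{j\in I}\varphi(a^j)e^T$ and
  \[
    \mu(w)=\alpha\varphi(w)\beta=\card\{(i,j)\in I\times I\mid a^iwa^j\in X^*\}.
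  \]
  Then $\mu(\epsilon)=m$ and $\mu(aw)=\mu(w)=\mu(wa)$.
  Moreover, $\mu$ is positive on $X^*$.

  Let $w\in\{\epsilon\}\cup a^kA^*$ with $\mu(w)>0$.
  The function $z\mapsto\mu(zw)$ satisfies (\ref{eq:inv}) and has horizon $2n-1$.
  It is not constant, since it vanishes on incompletable words.
  By Lemma \ref{lm:sign}, there is a word $z$ of length $2n-1$ with $\mu(a^kzw)=\mu(zw)<\mu(w)$.
  Starting from $\epsilon$, after $s\leq m$ steps we reach a word
  \[
    y=z_sa^kz_{s-1}\cdots a^kz_1,\qquad |z_1|=\cdots=|z_s|=2n-1,
  \]
  with $\mu(y)=0$.

  A path labelled $a^{n-1}ya^{n-1}$ would visit the state $1$ in each of the two outer blocks.
  This would give $a^iya^j\in X^*$ for some $i,j$, although $\mu(a^iya^j)=\mu(y)=0$.
  So $a^{n-1}ya^{n-1}$ is incompletable.
  By (\ref{eq:max}), its length is at most
  \[
    (m-1)(4n-m-2)+(2n-2)+(2n-1)\leq3n^2-n-1.\qedhere
  \]
\end{proof}

An incomplete code need not contain any power of a letter, so the weights of Section \ref{sec:main} are not available for bounding $C_\cC(n)$.
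Instead, we use (H1) to reduce the problem to an automaton with at most $n$ states.
A semigroup of matrices is {\em transitive} if, for each position $(i,j)$, one of its elements has a non-zero entry there.
We need the following result on strongly connected unambiguous automata, stated here for their transition matrices.

\begin{theorem}[Ryzhikov \cite{Ryz}]
  \label{thm:ryz}
  Suppose that a finite set of $\nu\times\nu$ matrices generates, under the ordinary product, a transitive semigroup of $\{0,1\}$-matrices containing a matrix of rank one.
  Then some product of $O(\nu^5)$ generators has rank one, the implied constant being absolute.
\end{theorem}

\begin{proposition}
  \label{prop:poly}
  One has $C_\cC(n)=O(n^6)$.
\end{proposition}

\begin{proof}
  Let $X$ be synchronizing, and fix a word $w$ of length $n-1$ with $\varphi(w)\neq0$.
  Classifying the paths labelled $w$ by the time of their first visit to $1$, we write $\varphi(w)$ as a sum of $n$ products of a column by a row, all with non-negative integer entries.
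  Discarding the zero terms gives $\varphi(w)=UV$, where $U$ has $\nu\leq n$ columns, $V$ has $\nu$ rows, and none of these columns or rows is zero.

  Put $\psi(z)=V\varphi(z)U$.
  Then $\psi(z)\psi(z')=\psi(zwz')$ and
  \begin{equation}
    \label{eq:psi}
    U\psi(z_1)\cdots\psi(z_s)V=\varphi(wz_1w\cdots z_sw).
  \end{equation}
  It follows that $\psi(A^*)$ is a semigroup of $\{0,1\}$-matrices.
  Let $\cS$ be the subsemigroup generated by the matrices $\psi(z)$ with $|z|\leq2n-1$.
  By Lemma \ref{lm:horizon}, for all rational vectors $\xi$ and $\eta$,
  \begin{equation}
    \label{eq:transfer}
    \xi\cS\eta=\{0\}\quad\Longrightarrow\quad\xi\psi(A^*)\eta=\{0\}.
  \end{equation}
  The semigroup $\psi(A^*)$ is transitive, because the flower automaton is strongly connected.
  By (\ref{eq:transfer}), so is $\cS$.

  Let $\delta$ be the least rank of a non-zero matrix of $\cS$.
  We show that $\delta=1$.
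  By transitivity, a matrix of rank $\delta$ has a multiple in $\cS$ with a non-zero diagonal entry.
  Some power $E$ of this multiple is idempotent.
  It is non-zero, so its rank and its trace equal $\delta$.
  The non-zero elements of $E\cS E$ have rank $\delta$, so they act invertibly on the image of $E$.
  Hence they form a finite group $\Gamma$ with identity $E$.
  Let $\mathbf1$ be the all-ones row vector, and set
  \[
    \xi=\sum_{M\in\Gamma}\mathbf1M,\qquad\eta=\sum_{M\in\Gamma}M\mathbf1^T.
  \]
  For every $M\in\cS$ we have $\xi ME=\xi EME\in\{0,\xi\}$.
  Apply (\ref{eq:transfer}) to $\xi$ and to each column $E\zeta$ with $\xi\zeta=0$, and argue symmetrically for $\eta$.
  This gives
  \begin{equation}
    \label{eq:lines}
    \xi\psi(z)E\in\QQ\xi,\qquad E\psi(z)\eta\in\QQ\eta\qquad\mbox{for all }z\in A^*.
  \end{equation}

  Let $(x,y)$ be a synchronizing pair.
  Every path labelled $xy$ extends to a closed path at $1$, and so is at the state $1$ after reading $x$.
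  Thus $\varphi(xy)$ has rank one.
  The matrices $EV$ and $UE$ are non-negative and non-zero.
  By strong connectivity, there is a word $z\in A^*xyA^*$ for which $H=E\psi(z)E$ is non-zero, and hence of rank one.
  Entrywise, $\xi H\geq\mathbf1EH=\mathbf1H$, so $\xi H\neq0$.
  Likewise $H\eta\neq0$.
  By (\ref{eq:lines}), the rows of $H$ are multiples of $\xi$ and its columns are multiples of $\eta$.
  So $H$ is a positive multiple of $\eta\xi$.
  Whenever $E_{ii}=1$, both $\xi_i$ and $\eta_i$ are positive, and therefore $H_{ii}=1$.
  Thus $\tr H\geq\tr E=\delta$.
  But $H^2=(\tr H)H$ is a $\{0,1\}$-matrix, so $\delta=1$.

  By Theorem \ref{thm:ryz}, some product of $O(n^5)$ generators of $\cS$ has rank one.
  Multiplying it by $U$ and $V$ leaves it non-zero.
  So (\ref{eq:psi}) gives a word of length $O(n^6)$ whose image under $\varphi$ has rank one.
  Adding at most $n-1$ letters on each side, we obtain such a word $c$ in $X^*$.
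  Since $\varphi(c)_{11}=1$, we have
  \[
    \varphi(c)_{pq}=\varphi(c)_{p1}\,\varphi(c)_{1q}
  \]
  for all states $p,q$.
  Hence $rcr'\in X^*$ implies $rc,cr'\in X^*$ for all words $r,r'$.
  Applying this to each of the two occurrences of $c$ in $cc$, we see that $(c,c)$ is a synchronizing pair.
\end{proof}

\section{Conclusions}
\label{sec:concl}
We have shown that the shortest synchronizing pairs of finite complete codes have quadratic length in the worst case, with no assumption on the incompletable words of arbitrary finite sets.
Our bounds do not determine the leading constants.
Together with the lower bounds of \cite{Chadha} and \cite{CC}, they read
\[
  2(n-1)^2-1\leq C_\cM(n)\leq3n(n-1),
\]
\[
  n^2+n-1\leq R_\cC(n)\leq3n^2-n-1.
\]
We leave the following questions open.

\begin{enumerate}
  \item Is $C_\cM(n)=(2+o(1))n^2$? This would follow if the blocks $a^k$ in the proof of Lemma \ref{lm:main} could be replaced by words of length $o(n)$.
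  \item Is $C_\cM(n)-C_\cMP(n)=O(n)$?
  \item Is $R_\cC(n)=(1+o(1))n^2$?
  \item Is $C_\cC(n)=O(n^2)$?
\end{enumerate}

\end{document}
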